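# A non-reconstructible continuum, and the reconstruction problem for compact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct in ZFC a first countable, path-connected, one-dimensional continuum that is not determined by its point-deleted subspaces. We also construct in ZFC a compact space with a non-normal reconstruction, and we determine the possible numbers of reconstructions of a compact metrizable space. These results answer questions of Gartside, Pitz and Suabedissen.

## 1. Introduction

All spaces are Hausdorff, and spaces to be reconstructed have at least three points. A *continuum* is a compact connected space. The *cards* of $X$ are the spaces $X-x=X\setminus\{x\}$, up to homeomorphism. A *reconstruction* of $X$ is a space with the same set of cards. It is *proper* if it is not homeomorphic to $X$, and $X$ is *reconstructible* if it has no proper reconstruction. More strongly, $Z$ is *hypomorphic* to $X$ if there is a bijection $\varphi:Z\to X$ with $Z-z\cong X-\varphi(z)$ for all $z$, as in the Kelly–Ulam conjecture for graphs.

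### Previous results

The subject was introduced by Pitz and Suabedissen [4]. The best previous results that I know of on the problems treated here are the following.

* Gartside, Pitz and Suabedissen [1] proved that every continuum whose weight is less than its cardinality is reconstructible. This includes all metrizable continua. They left open whether the restriction is needed.
* In [2] they proved that a compact metrizable space is non-reconstructible exactly when it has a *universal sequence*. This means that there are non-empty spaces $T_n$ such that every point is the limit of a sequence of disjoint clopen sets $B_n\cong T_n$. They asked whether a compact space can have more than one proper reconstruction, and how many a compact metrizable space can have (Question 1.2). They also asked for a characterisation beyond the metrizable case (Problem 1.3).
* Pitz [3] found a compact space with a non-normal reconstruction, assuming that $\kappa^{<\kappa}=\kappa$ for some uncountable $\kappa$. Whether ZFC alone gives a normal space with a non-normal reconstruction was asked in [4, Question 3.2] and in [3].

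### New results

All our results are theorems of ZFC. The main one settles the reconstruction problem for continua.

**Theorem A.** *There is a first countable, path-connected continuum of covering dimension one that is hypomorphic to a non-compact, path-connected space. In particular, it is not reconstructible.*

First countable compact spaces have weight at most $\mathfrak c$. So the next result shows that such an example cannot be locally connected.

**Theorem B.** *Every locally connected continuum of weight at most $\mathfrak c$ is reconstructible.*

**Theorem C.** *There is a compact space that is hypomorphic to a non-normal space. Hence neither normality nor paracompactness is reconstructible.*

**Theorem D.** *Every compact space with a universal sequence is non-reconstructible. The converse holds for every compact space in which some $G_\delta$-point is a component.*

**Theorem E.** *Up to homeomorphism, a compact metrizable space has at most countably many proper reconstructions. Each of the numbers $0,1,2,\dots,\aleph_0$ occurs.*

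Theorem E answers Question 1.2 of [2] completely. Theorem D solves Problem 1.3 for first countable compact spaces with a one-point component. Theorem A shows that the criterion fails without that hypothesis. We do not characterise the remaining case.

### Preliminaries

We write $\mathbb N=\{0,1,\dots\}$, and $\alpha Z=Z\cup\{\infty\}$ for the one-point compactification. Notation introduced for a construction is local to its section.

Suppose that $Z$ is a proper reconstruction of a compact space $X$. Then neither space has isolated points, and $Z$ is locally compact but not compact [4, §§3–5]. A homeomorphism $X-x\cong Z-z$ extends to one-point compactifications, giving
$$X\cong \alpha Z/\{\infty,z\},\qquad x\mapsto\{\infty,z\}.\tag{1}$$

**Lemma 1.** *Let $X\subseteq Z$, and suppose $Z-x\cong X-x$ for all $x\in X$. Suppose there are distinct points $v_{z,n}\in X$, for $z\in Z\setminus X$ and $n\in\mathbb N$, with $X-v_{z,n}\cong Z-z$. Then $Z$ is hypomorphic to $X$.*

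*Proof.* Send $z\mapsto v_{z,0}$ and $v_{z,n}\mapsto v_{z,n+1}$, and fix all other points. ∎

## 2. A non-reconstructible continuum

We first build a continuum $H$ with a root $r$ and a top $p$. Every other point will be joined to $p$ by infinitely many copies of $H$. Attaching such branches creates new points, which need branches of their own. The process closes off because successive branches start at strictly increasing heights, and there is no strictly increasing $\omega_1$-sequence of reals.

This combines Todorčević's compact spaces of paths through trees [5] with the shape of the Haefliger–Reeb feather [6]. The sets of rationals below serve to make $H$ first countable.

### 2.1. The continuum $H$

Put $I=[0,1]$ and $Q=\mathbb Q\cap(0,1)$. A *turn* is a pair $(R,n)$, with $n\in\mathbb N$ and $R\subseteq Q$, such that for some $t\in(0,1)$ the set $R\cap(t,1)$ is a strictly decreasing sequence converging to $t$. This number $t=t(R)$ is the largest accumulation point of $R$.

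For a transfinite sequence of turns $\sigma=((R_\xi,n_\xi))_{\xi<\beta}$, put $t_\sigma=\sup_{\xi<\beta} t(R_\xi)$, with $t_\emptyset=0$. Let $T$ be the set of those $\sigma$ for which the numbers $t(R_\xi)$ strictly increase and $R_\xi\subseteq(t_{\sigma|\xi},1)$ for all $\xi$. Every member of $T$ has countable length, and $T$ is closed under unions of chains. Let $T^+$ consist of the members of successor length. Form the disjoint union
$$J=T^+\sqcup\{(\tau,q):\tau\in T,\ q\in Q,\ q>t_\tau\},$$
and define $b:J\to(0,1)$ by $b(\tau)=t_\tau$ and $b(\tau,q)=q$.

For $\sigma\in T$ of length $\beta$ and any set $R\subseteq Q\cap(t_\sigma,1)$, put $R_\beta=R$ and
$$S(\sigma,R)=\{\sigma|(\xi+1):\xi<\beta\}\cup\{(\sigma|\xi,q):\xi\le\beta,\ q\in R_\xi\}.$$
Let $\mathcal S\subseteq 2^J$ be the family of these sets. A set $S\subseteq J$ belongs to $\mathcal S$ if and only if:

* $S\cap T^+$ is a chain;
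* if $\tau\in S$ or $(\tau,q)\in S$, then every $\tau'\in T^+$ with $\tau'\subseteq\tau$ is in $S$;
* if $\tau^\frown(R,n)\in S$, then $\{q:(\tau,q)\in S\}=R$.

For sufficiency, take $\sigma=\bigcup(S\cap T^+)$ and $R=\{q:(\sigma,q)\in S\}$. A failure of any of these conditions is witnessed by two coordinates. So $\mathcal S$ is closed in $2^J$, hence compact.

Put $g_j(s)=(1-s)\max(0,s-b(j))$. Let $H\subseteq I\times I^J$ be the image of $I\times\mathcal S$ under the continuous map
$$(s,S)\mapsto[s,S]=\big(s,(g_j(s)1_S(j))_{j\in J}\big).$$
Call $h([s,S])=s$ the *height*. For $s<1$,
$$[s,S]=[s,S']\iff S\text{ and }S'\text{ agree on }\{j:b(j)<s\}.\tag{2}$$
There is one point $r$ of height $0$ and one point $p$ of height $1$. The space $H$ is compact and is a union of arcs from $r$ to $p$. It has cardinality $\mathfrak c$, and its levels $h^{-1}(s)$ are zero-dimensional. Put
$$M=\{[s,S(\emptyset,R)]:s\in I,\ R\subseteq Q\}.$$

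Every point of height $s\in(0,1)$ has a *normal form* $[s,S(\sigma,R)]$, in which $R\subseteq(0,s)$ and $t(R_\xi)<s$ for all turns of $\sigma$. Indeed, if $\xi$ is the first turn with $t(R_\xi)\ge s$, replace $(\sigma,R)$ by $(\sigma|\xi,R_\xi)$. Then intersect the last set with $(0,s)$. By (2), neither step changes the point.

**Lemma 2.** *$H$ is first countable.*

*Proof.* By compactness it suffices to show that points are $G_\delta$. This is clear for $r$ and $p$. Let $x=[s,S(\sigma,R)]$ be in normal form. Consider the following coordinates:

1. all $\tau\in T^+$ with $\tau\subseteq\sigma$;
2. all $(\sigma,q)\in J$;
3. all $\sigma^\frown(R',n)\in T^+$ with $t(R')<s$ and $R'\cap(0,s)=R$.

There are countably many, because $R'\cap[s,1)$ is finite in the third case.

Suppose that $y=[s,S(\sigma',R'')]$ is in normal form and agrees with $x$ on these coordinates. The first group gives $\sigma\subseteq\sigma'$. Suppose $\sigma'$ has a next turn $(R',n)$. Then $t(R')<s$, and the second group gives $R'\cap(0,s)=R$. So $\sigma^\frown(R',n)$ is in the third group. This coordinate is positive at $y$ and zero at $x$, a contradiction.

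Thus $\sigma'=\sigma$, and the second group gives $R''=R$. Hence $x$ is determined by the values of countably many continuous functions. ∎

The next lemma says that $H$ absorbs an extra branch at any point other than $r$ and $p$.

**Lemma 3.** *Let $x\in H\setminus\{r,p\}$ and $z\in H$. There are embeddings $e,\iota:H\to H$ such that:*

* *$\iota(r)=x$ and $\iota(p)=p$;*
* *$e$ preserves heights and fixes $x$, $z$ and every point of $M$;*
* *$e(H)\cup\iota(H)=H$ and $e(H)\cap\iota(H)=\{x,p\}$.*

*Proof.* For $\tau\in T^+$ put $A_\tau=\{y\in H:y_\tau>0\}$ and
$$J^\tau=\{\tau'\in T^+:\tau'\supsetneq\tau\}\cup\{(\tau',q)\in J:\tau'\supseteq\tau\}.$$
The members of $\mathcal S$ containing $\tau$ all agree outside $J^\tau$, and $b>t_\tau$ on $J^\tau$.

An order isomorphism $Q\to Q\cap(t_\tau,1)$ extends to a homeomorphism $\theta:I\to[t_\tau,1]$. Applying $\theta$ to every turn, we obtain a bijection $\sigma\mapsto\tau^\frown\theta\sigma$ from $T$ onto the extensions of $\tau$ in $T$. This induces a bijection $J\to J^\tau$ that transforms the values of $b$ by $\theta$. By (2), the formula
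$$\iota_\tau[s,S(\sigma,R)]=[\theta(s),S(\tau^\frown\theta\sigma,\theta R)]$$
defines an injection. It is continuous because $I\times\mathcal S\to H$ is a quotient map. Its image is $A_\tau\cup\{\iota_\tau(r),p\}$.

Write $x=[s,S(\sigma,R)]$ in normal form. Obtain $R'$ by adding to $R$ a sequence in $Q$ strictly decreasing to $s$. Then $\tau_n=\sigma^\frown(R',n)$ belongs to $T^+$, and $\iota_{\tau_n}(r)=x$ for every $n$. The sets $A_{\tau_n}$ are pairwise disjoint and miss $M\cup\{x\}$. Choose $m$ so that $z\notin A_{\tau_n}$ for $n\ge m$, and put $\iota=\iota_{\tau_m}$.

The blocks of coordinates $\{\tau_n\}\cup J^{\tau_n}$, for $n\geq m$, are disjoint. Changing the label $n$ to $n+1$ maps each block bijectively onto the next and preserves $b$. Shift the coordinates along these bijections, put zeros in the first block, and leave all other coordinates unchanged.

This defines a continuous, height-preserving injection $e:H\to H$. It maps $A_{\tau_n}$ onto $A_{\tau_{n+1}}$ for $n\ge m$. It fixes all other points, since they vanish on these blocks. So $e(H)=H\setminus A_{\tau_m}$, as required. ∎

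### 2.2. The continuum $X$

For $z\in H-r$ let $L_z=H/\{r,z\}$. This is a first countable, path-connected continuum. Put $B=L_p$. We attach infinitely many copies of every $L_z$ to $B$ at $p$, with a topology modelled on the Alexandroff duplicate.

Choose distinct sets $R_z\subseteq Q\cap(0,\frac12)$ for $z\in H-r$. The arcs
$$\gamma_z:[\tfrac12,1]\to B,\qquad \gamma_z(s)=[s,S(\emptyset,R_z)],$$
lie in the image of $M$ and meet one another only at $p$. The function
$$u_z(s)=1-\tfrac12(1-s)(1+s-h(z))$$
maps $I$ into $[\frac12,1]$, is at most two-to-one, and satisfies $u_z(0)=u_z(h(z))$. So $\gamma_z\circ u_z\circ h$ induces a continuous map $f_z:L_z\to B$, and $f_z^{-1}(p)=\{p\}$.

For $i=(z,n)\in(H-r)\times\mathbb N$ write $L_i=L_z$ and $f_i=f_z$. Define $X$ to be the set of points $(y,(y_i))\in B\times\prod_iL_i$ such that

* at most one $y_i$ differs from $p$, and
* if $y_i\ne p$, then $y=f_i(y_i)$.

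These conditions are closed, so $X$ is compact. It is the union of natural copies of $B$ and the $L_i$, which we call *pieces*. Distinct pieces meet exactly in $p$, and each $L_i-p$ is open. Thus $X$ is a path-connected continuum.

**First countability.** Only points $y\in B$ need attention. The points of $X$ with $B$-coordinate $y$ form a $G_\delta$-set. This set meets $L_i-p$ for only countably many $i$, and for none if $y=p$. Intersecting it with the corresponding $G_\delta$-sets $\{y_i=p\}$ leaves only $y$.

**Dimension.** The height of the $B$-coordinate maps $X$ to the circle $I/\{0,1\}$. One fibre is $\{p\}$. Any other fibre meets each $L_i$ in a relatively clopen set. Hence a connected subset of that fibre lies in one piece. It lies in finitely many levels of that piece, so it is a point.

A map of compact spaces with totally disconnected fibres does not lower covering dimension [7, §3.3]. Since $X$ contains arcs, $\dim X=1$.

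### 2.3. Proof of Theorem A

Attach one more copy $H'$ of $H$ to $X$ by identifying its top with $p$. Call the resulting continuum $Y$, let $r'$ be the root of $H'$, and put $Z=Y-r'$. Then $Z$ is path-connected and not compact. For $z\in Z$, the card $Z-z$ is obtained from $Y/\{r',z\}$ by deleting the identified point.

*Case 1: $x\in X-p$.* Let $H/\{r,w\}$ be the piece containing $x$. Represent $x$ by a point of $H\setminus\{r,p\}$, and apply Lemma 3 to this point and $w$. Since $e$ fixes $r$ and $w$, it induces an embedding of the piece into itself. Since $r\notin\iota(H)$, the map $\iota$ induces an embedding of $H$ into the piece.

Apply $e$ in the corresponding coordinate of $B\times\prod_i L_i$. This gives an embedding $\tilde e:X\to X$ that equals $e$ on this piece and is the identity on all other pieces. For a piece $L_i$, this holds because $f_i\circ e=f_i$. For the piece $B$, it holds because $e$ fixes every arc $\gamma_z$ pointwise.

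Now $\tilde e$ on $X$ and $\iota$ on $H'$ define a continuous bijection $Y/\{r',x\}\to X$. It is a homeomorphism by compactness, and it sends the identified point to $x$. Thus $Z-x\cong X-x$.

*Case 2: $z\in H'-r'$.* Here $Y/\{r',z\}$ is $X$ with one more copy of $L_z$ attached at $p$. Shifting the coordinates $(z,n)\mapsto(z,n+1)$ maps $X$ homeomorphically onto $X\setminus(L_{(z,0)}-p)$. Map the extra copy onto $L_{(z,0)}$. Together these maps give a homeomorphism $Y/\{r',z\}\to X$.

Let $v_{z,n}$ be the point $\{r,z\}$ of $L_{(z,n)}$. We have shown that $Z-z\cong X-v_{z,0}$. Swapping two coordinates gives $X-v_{z,0}\cong X-v_{z,n}$. For $z=p$ this says that $Z-p\cong X-p$. For the remaining $z$, the points $v_{z,n}$ are all distinct.

Lemma 1 now shows that $Z$ is hypomorphic to $X$. ∎

## 3. Locally connected continua

A point $x$ is *locally 3-splitting* if, for some open $U\ni x$, the set $U-x$ is a union of three disjoint open sets, each having $x$ in its closure. A compact space with a point that is not locally 3-splitting is reconstructible [1, Lemma 3.4 and Theorem 3.11].

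*Proof of Theorem B.* Let $X$ be a locally connected continuum of weight at most $\mathfrak c$. Suppose for a contradiction that every point is locally 3-splitting.

Let $\mathcal F$ be a family of continuous real functions on $X$. Let $\mathcal U(\mathcal F)$ consist of the components of finite intersections of sets $f^{-1}(q,q')$, with $f\in\mathcal F$ and $q,q'$ rational. Each such intersection is $\sigma$-compact and has open components. Hence $|\mathcal U(\mathcal F)|\le|\mathcal F|+\aleph_0$.

Call $x$ *$\mathcal F$-bad* if there are $U,N_1,N_2,N_3\in\mathcal U(\mathcal F)$ with $x\in U$ such that the $N_l$ lie in three different components of $U-x$. No quadruple serves two points $x\ne x'$. Indeed, $x'$ misses two of these components, and their union with $x$ is connected. So there are at most $|\mathcal F|+\aleph_0$ bad points.

An *$\mathcal F$-cell* is a component of a fibre of the map $X\to\mathbb R^{\mathcal F}$. We claim that if $\{x\}$ is an $\mathcal F$-cell, then $x$ is $\mathcal F$-bad.

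The closures of the members of $\mathcal U(\mathcal F)$ containing $x$ form a downward directed family of continua. Their intersection is a continuum inside the fibre of $x$, so it is $\{x\}$. These members therefore form a base at $x$. Choose one, $U$, such that $U-x$ has distinct components $A_1,A_2,A_3$. Since $A_l\cup\{x\}$ is connected, there are $y\in A_l$ and $f\in\mathcal F$ with $f(y)\neq f(x)$. Take a rational interval containing $f(y)$ but not $f(x)$. Let $N_l$ be the component of $y$ in the intersection of $U$ with the preimage of this interval. Then $N_l\in\mathcal U(\mathcal F)$ and $N_l\subseteq A_l$, proving the claim.

Let $(f_\xi)_{\xi<\mathfrak c}$ be continuous functions separating the points of $X$. We build increasing families $\mathcal F_\xi$ with $|\mathcal F_\xi|\le|\xi|+\aleph_0$, and decreasing $\mathcal F_\xi$-cells $K_\xi$ containing no $\mathcal F_\xi$-bad point. Start with $\mathcal F_0=\emptyset$ and $K_0=X$.

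By the claim, $K_\xi$ is not a point. Choose a continuous $g$ that is non-constant on it, and put $\mathcal F_{\xi+1}=\mathcal F_\xi\cup\{f_\xi,g\}$. Then $K_\xi$ splits into at least $\mathfrak c$ new cells, while fewer than $\mathfrak c$ points are bad. Let $K_{\xi+1}$ be one of these cells without bad points.

At limits, take the union of the families and the intersection of the cells. The intersection is again a cell. It has no bad point, because badness involves only finitely many functions. Finally $K_{\mathfrak c}$ is a singleton, contradicting the claim. ∎

## 4. A compact space with a non-normal reconstruction

Let $K=(\omega_1+1)\times2^{\mathbb N}$ and $A=\alpha\big(\bigoplus_{i<\omega_2}K_i\big)$, where each $K_i$ is a copy of $K$. We put a lexicographic topology on the set $L=A^{\omega_1}$.

For distinct $x,y\in L$, let $\Delta(x,y)$ be the first coordinate at which they differ. For $s\in A^\beta$ with $\beta<\omega_1$, define $f_s:L\to A$ as follows. If $y$ extends $s$, let $f_s(y)=y(\beta)$. Otherwise let $f_s(y)$ be the value of $y$ at its first disagreement with $s$. Give $L$ the coarsest topology making all $f_s$ continuous. These maps separate points, so $L$ is Hausdorff. For $\xi<\beta$ we have
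$$f_s=f_{s|\xi}\quad\text{on the open set }\{y:f_{s|\xi}(y)\ne s(\xi)\}.\tag{3}$$
Thus, near a point $x$, each $f_s$ agrees with some $f_{x|\xi}$. So the maps $f_{x|\xi}$ determine the neighbourhoods of $x$.

Given an ultrafilter on $L$, define $x(\xi)$ recursively as the limit of $f_{x|\xi}$ along it. By the preceding remark, the ultrafilter converges to $x$. Hence $L$ is compact.

By (3), the map $d_x:L-x\to A$ given by $d_x(y)=y(\Delta(x,y))$ is continuous. Every $x$ has a range of size at most $\aleph_1$, so its range misses some $K_i$. For each such $i$ put $G_{x,i}=d_x^{-1}(K_i)$, a clopen subset of $L-x$. Let $o$ be the constant sequence $\infty$, and put $G=G_{o,0}$.

**Lemma 4.** *The space $G$ is not normal, and $G\cong G\oplus G$. Every neighbourhood of a point $x\in L$ contains a copy of $G$ that is clopen in $L-x$.*

*Proof.* The set
$$\{y\in G_{x,i}:\Delta(x,y)\le\beta\}=f_{x|\beta}^{-1}(K_i)$$
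is compact and open. Hence $y\mapsto(\Delta(o,y),d_o(y))$ is a continuous, proper, and therefore closed map from $G$ onto $\omega_1\times K$. The target contains the non-normal space $\omega_1\times(\omega_1+1)$ as a closed subspace. Closed maps preserve normality, so $G$ is not normal.

A homeomorphism of $A$, applied coordinatewise, gives a homeomorphism of $L$. There are homeomorphisms of $A$ fixing $\infty$ that carry $K_0$ onto any $K_i$, and one that carries $K_0$ onto $K_0\cup K_1$. Therefore $G_{o,i}\cong G$ and $G\cong G\oplus G$.

Next we show that $G_{x,i}\cong G_{o,i}$. For $y\in G_{x,i}$, obtain $y'$ by replacing all coordinates below $\Delta(x,y)$ by $\infty$. This is a bijection onto $G_{o,i}$. Fix $y$ and put $\xi=\Delta(x,y)$. For $z\in G_{x,i}$:

* if $\beta\ge\xi$, then $f_{y'|\beta}(z')=f_{y|\beta}(z)$ on the neighbourhood $\{z:\Delta(x,z)\le\xi\}$ of $y$;
* if $\beta<\xi$, then $f_{y'|\beta}(z')$ is constant on the neighbourhood $\{z:\Delta(x,z)>\beta\}$ of $y$.

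So the bijection is continuous. The same argument applies to its inverse.

Finally, every neighbourhood of $x$ contains $\{y\in G_{x,i}:\Delta(x,y)>\xi\}$ for some $\xi<\omega_1$. This set is clopen in $L-x$ and is homeomorphic to $\{y\in G:\Delta(o,y)>\xi\}$. Deleting the first $\xi+1$ coordinates maps the latter set onto $G$. This deletion is a homeomorphism, because $f_{s^\frown t}(s^\frown y)=f_t(y)$ and all other generating maps are constant on the extensions of $s$. ∎

*Proof of Theorem C.* Put
$$X=\alpha\Big(\mathbb N\times\Big(G\oplus\bigoplus_{z\in G}\alpha(G-z)\Big)\Big),\qquad Z=X\oplus G.$$
Then $X$ is compact and $Z$ is not normal. Let $v_{z,n}$ be the point at infinity of the $n$th copy of $\alpha(G-z)$.

Every card $X-x$ has a clopen copy of $G$. This is clear for $x=\infty$. For $x=v_{z,n}$, the card has $G-z$ as a summand, and Lemma 4 applies at $z$. Every other point has a neighbourhood homeomorphic to an open subset of $L$, and we apply Lemma 4 inside a compact neighbourhood.

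Since $G\oplus G\cong G$, we obtain $Z-x\cong X-x$ for all $x\in X$. For $z\in Z\setminus X$ we have $Z-z=X\oplus(G-z)\cong X-v_{z,n}$. Apply Lemma 1. ∎

## 5. Universal sequences without metrizability

The following lemma is a metric-free form of the shifting argument in [2, Lemmas 4.4 and 4.5].

**Lemma 5.** *Let $F_0\supsetneq F_1\supsetneq\cdots$ be clopen subsets of a compact space, with intersection $N$. Suppose $y\in Y$ is the limit of disjoint clopen sets $V_j\cong F_{k_j}$, where $k_0<k_1<\cdots$. Then*
$$(Y-y)\oplus(F_0\setminus N)\cong(Y-y)\oplus F_0.$$

*Proof.* The union of the $V_j$ is clopen in $Y-y$, so $Y-y\cong R\oplus\bigoplus_jF_{k_j}$ for some space $R$. Also
$$F_0\setminus N=(F_0\setminus F_{k_0})\oplus\bigoplus_j(F_{k_j}\setminus F_{k_{j+1}}).$$
Combine $F_{k_0}$ with $F_0\setminus F_{k_0}$, and each $F_{k_{j+1}}$ with $F_{k_j}\setminus F_{k_{j+1}}$. The result is $R\oplus F_0\oplus\bigoplus_jF_{k_j}$. ∎

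*Proof of Theorem D.* Let $X$ be compact with a universal sequence $(T_n)$. Every non-empty open set contains disjoint clopen copies of all but finitely many $T_n$. So we can choose clopen sets $X\supsetneq F_0\supsetneq F_1\supsetneq\cdots$ with $F_k\cong T_{n_k}$ and $n_0<n_1<\cdots$. Put $N=\bigcap_k F_k$ and $Z=X\setminus N$. Then $Z$ is not compact.

For $x\in Z$ choose $m$ with $x\notin F_m$, and put $Y=X\setminus F_m$. Lemma 5 gives
$$Z-x=(Y-x)\oplus(F_m\setminus N)\cong(Y-x)\oplus F_m=X-x.$$
For large $m$ there is a clopen copy of $F_m$ outside $F_0$. Swapping it with $F_m$ is a homeomorphism of $X$ that moves $N$ into $Z$. So the points of $N$ contribute no further cards, and $Z$ is a proper reconstruction.

Conversely, let $Z$ be a proper reconstruction of $X$, and let $x$ be a $G_\delta$-point that is a component. Then $x$ has a countable clopen base. By (1), so does $\infty$ in $\alpha Z$. Thus $Z=\bigoplus_nT_n$ with each $T_n$ compact and non-empty. Every card $X-y$ is a card of $Z$, so it has a tail of this sum as a summand. By compactness of $X$,
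$$\text{every }y\in X\text{ is the limit of disjoint clopen copies of the terms of some tail of }(T_n).\tag{4}$$

We make the tail independent of $y$ as in [2, Proposition 3.1]. Choose non-empty open sets $U_1,U_2$ with disjoint closures. Choose $m$ such that each contains disjoint clopen copies of all $T_n$ with $n\ge m$. Given $y$, choose $l$ with $y\notin\overline{U_l}$. Take a tail converging to $y$ outside $\overline{U_l}$, and supply its finitely many missing terms from $U_l$. So $(T_n)_{n\ge m}$ is a universal sequence. ∎

## 6. Counting reconstructions

For a non-isolated point $y$ of a locally compact space $Y$, its *germ* $[Y,y]$ is its class under pointed homeomorphisms of open neighbourhoods. We add germs by taking wedges. A germ is *simple* if its base point has a countable base of compact open sets. For non-compact $Z$, put $\varepsilon(Z)=[\alpha Z,\infty]$. Then (1) gives $[X,x]=[Z,z]+\varepsilon(Z)$.

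**Lemma 6.** *Let $Y$ be compact.*

*(a) If $\Gamma$ is simple and $y\in Y$ is the limit of disjoint clopen sets, each containing a point with germ $\Gamma$, then $[Y,y]+\Gamma=[Y,y]$.*

*(b) At most one simple germ occurs at a dense set of points of $Y$.*

*Proof.* For (a), let $(F_k)$ be a strictly decreasing compact open base at a point with germ $\Gamma$. Each of the given clopen sets contains a clopen copy of $F_k$ for all large $k$. Apply Lemma 5 and take germs at infinity. For (b), two such germs satisfy $\Gamma=\Gamma+\Gamma'=\Gamma'$ by (a). ∎

### 6.1. The upper bound in Theorem E

Let $X$ be compact, metrizable and non-reconstructible. By [2, Proposition 3.1] it has a universal sequence. In the proof of Theorem D, choose the $F_k$ with diameters tending to zero. Their intersection is a point whose germ $\Gamma$ is simple and occurs densely in $X$.

Let $Z$ be any proper reconstruction. As in that proof, $Z=\bigoplus_nT_n$ and (4) holds. Every compact open subset of $Z$ lies in a card, so it is homeomorphic to a clopen subset of $X$. In particular, every $T_n$ contains a point with germ $\Gamma$. Choose $z\in Z$ with this germ, and $x\in X$ with $X-x\cong Z-z$. By Lemma 6(a),
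$$[X,x]=\Gamma+\varepsilon(Z)=\varepsilon(Z).\tag{5}$$

Let $(V_k)$ be a countable base of non-empty open sets of $X$. Let $O_k$ be the set of points whose germ occurs in $V_k$. This set is open. By (4) and (5), each $O_k$ contains a punctured neighbourhood of $x$. There are therefore two possibilities:

* $x$ is an isolated point of $X\setminus O_k$ for some $k$. Only countably many points of $X$ have this property.
* $x\in\bigcap_kO_k$. Then its germ occurs densely, so it equals $\Gamma$ by Lemma 6(b).

Hence there are only countably many possible germs $\varepsilon(Z)$. Fix a representative $\bigoplus_nT'_n$ for one of them. Every reconstruction with that germ is the sum of a tail of $\bigoplus_n T'_n$ and a copy of a clopen subset of $X$. Since $X$ has countably many clopen subsets, it has at most countably many reconstructions.

### 6.2. Realising every value

An arc has no proper reconstruction. By (5) and the last paragraph, the Cantor set has exactly one, its own card.

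For the other values we construct a space whose proper reconstructions correspond to the elements of a cyclic group. As in the last example of [2], we use continua that occur only finitely often as components. Counting them will give an invariant of germs.

**Building blocks.** Fix $n\ge2$, and put $b=2n+1$ and $C=\{0,\dots,2n\}^{\mathbb N}$. A point $c\in C$ has *mark* $k$ if $1\le c(k)\le n$ and $c(j)=0$ for all $j>k$. Let $E_k=[0,1]^{k+1}$, and fix a dense sequence $(e_{k,j})_j$ in $E_k$.

We replace each point of mark $k$ by $E_k$, using a Fedorchuk resolution. For $c$ of mark $k=k(c)$, define $f_c:C-c\to E_k$ by $f_c(y)=e_{k,j}$, where $j$ is the first coordinate at which $y$ and $c$ differ. Let $F$ be the closure of
$$\{(y,(f_c(y))_c):y\text{ unmarked}\}\quad\text{in }C\times\prod_cE_{k(c)}.$$
It is compact and metrizable. The fibre of the projection $\pi:F\to C$ is a singleton over an unmarked point and a copy of $E_k$ over a point of mark $k$. These fibres are the components of $F$.

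Write $[w]$ for the cylinder of a finite word $w$. If $c\notin[w]$, then $f_c$ is constant on $[w]$. Replacing prefixes therefore shows that the homeomorphism type of $\pi^{-1}[w]$ depends only on the length of $w$ and on the mark, if any, of $w000\ldots$. Put
$$F_k=\pi^{-1}[0^k],\qquad B_k=\pi^{-1}[0^k1],\qquad D_k=B_k\oplus F_{k+1}.$$
Splitting according to the next non-zero digit gives
$$F_k\cong\alpha\Big(\bigoplus_{j\ge k}nD_j\Big),\qquad B_k\setminus E_k\cong\bigoplus_{j>k}nD_j,\tag{6}$$
where $nD$ denotes a sum of $n$ copies of $D$. In $B_k$, these copies of $D_j$ lie within distance $o(1)$ of $e_{k,j}$ as $j\to\infty$. We call $E_k$ the *core* of $B_k$.

Every non-empty open subset of $F$ contains clopen copies of $F_k$ for all large $k$. Conversely, the germ over an unmarked point $y$ occurs in $F_k$ for arbitrarily large $k$. To see this, use the cylinders ending at non-zero digits of $y$, or all long cylinders if $y$ is eventually zero. By Lemma 6(b), all points over unmarked points have the same germ $\Gamma$.

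**A group of germs.** For bounded $a\in\mathbb N^{\mathbb N}$ put $W(a)=\bigoplus_ja_jD_j$. Let $u=(n,n,\dots)$, so that $F\cong\alpha W(u)$. Choose $v$ as follows:

* to obtain $n$ reconstructions, let $v=(1,1,\dots)$;
* to obtain $\aleph_0$ reconstructions, let $v$ be a $0$–$1$ sequence that is not eventually periodic.

Let $\mathcal A$ be the countable set of sequences that eventually agree with $pv+q(u-v)$ for some $(p,q)\in\mathbb N^2\setminus\{(0,0)\}$. For $a\in\mathcal A$ write $\varepsilon(a)=\varepsilon(W(a))$. This germ is additive in $a$ and ignores finite changes to $a$. By Lemma 6(a) and (6),
$$\varepsilon(a)+\Gamma=\varepsilon(a),\qquad\varepsilon(v)+\varepsilon(u-v)=\varepsilon(u)=\Gamma.$$
Thus $\mathcal G=\{\varepsilon(a):a\in\mathcal A\}$ is a cyclic group with identity $\Gamma$ and generator $\varepsilon(v)$.

**Lemma 7.** *The group $\mathcal G$ has order $n$ in the first case and is infinite in the second.*

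*Proof.* Let $c_m(Y)$ be the number of components of $Y$ homeomorphic to $E_m$. Put $\lambda(Y)=\lim_m c_m(Y)/(nb^m)$ when this limit exists.

A cylinder of length $k\le m$ contains exactly $nb^{m-k}$ points of mark $m$. A compact open subset of $W(a)$ is a finite sum of preimages of cylinders, so its $\lambda$-value lies in $\mathbb Z[1/b]$. Moreover,
$$c_m(W(a))=a_m+\sum_{j<m}2na_jb^{m-j-1},\qquad\text{so}\qquad\lambda(W(a))=\sum_j2a_jb^{-j-1}.$$
If $\varepsilon(a)=\varepsilon(a')$, then $W(a)$ and $W(a')$ become homeomorphic after removing compact open subsets. Hence $\lambda$ induces a homomorphism $\mathcal G\to\mathbb R/\mathbb Z[1/b]$.

In the first case the generator maps to $1/n$, which has order $n$ because $n$ and $b$ are coprime. Also $n\varepsilon(v)=\varepsilon(u)=\Gamma$. In the second case the generator maps to the class of an irrational number. ∎

Write $P\vee_xW$ for the space obtained from $P\oplus\alpha W$ by identifying $x$ with $\infty$. Deleting $x$ from it leaves $(P-x)\oplus W$.

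**Lemma 8.** *For bounded $a$ and $e,e'\in E_k$, there is a homeomorphism $B_k\vee_eW(a)\to B_k\vee_{e'}W(a)$ fixing $E_k$ pointwise.*

*Proof.* Such a homeomorphism extends by the identity over anything else attached to $E_k$. So we may split $a$ into finitely many $0$–$1$ sequences and treat one at a time. Fix a metric on $B_k$ with both copies of $W(a)$ attached.

For each $i>k$, choose one summand $D'_i\cong D_i$ of $B_k\setminus E_k$. By (6), it contains disjoint clopen copies $D_{i,j}$ of $D_j$ for all $j>i$.

The core is connected, and every tail of $(e_{k,i})_i$ is dense in it. So for each $\delta>0$ there is a chain $\{e\},D'_{i_1},\dots,D'_{i_l},\{e'\}$, with distinct indices, in which the union of any two consecutive terms has diameter below $\delta$. For every large $j$ with $a_j=1$, choose such a chain with all indices below $j$, arranging that $\delta=\delta_j\to0$. Use homeomorphisms to shift
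$$(D_j\text{ attached at }e)\to D_{i_1,j}\to\dots\to D_{i_l,j}\to(D_j\text{ attached at }e').$$
Match the finitely many remaining attached summands directly, and fix all other points.

This defines a bijection. It is the identity off a sequence of disjoint clopen sets, it is continuous on each of them, and its displacement on them tends to zero. So it is continuous, and hence a homeomorphism. ∎

**The space.** Call the spaces $\alpha W(a)$ and $B_k\vee_eW(a)$ *basic*, where $a\in\mathcal A$, $k\in\mathbb N$ and $e\in E_k$. Let $\mathcal C$ be the class of finite sums of clopen subsets of basic spaces. By Lemma 8, it has countably many homeomorphism types. It contains $F$ and every $D_j$.

A point of a basic space is of one of two kinds. Either its germ lies in $\mathcal G$, or it lies in the core of a clopen copy of some $B_k$ or $B_k\vee_eW(a')$. For $x\in P\in\mathcal C$ and $a\in\mathcal A$, we claim that
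$$P\vee_xW(a)\in\mathcal C,\qquad(P-x)\oplus W(u)\cong(P-x)\oplus F.\tag{7}$$

For the first assertion we may assume that $P$ is basic. If $x$ is of the first kind, its new germ again lies in $\mathcal G$. If it is of the second kind, Lemma 8 moves both attachments to one point of the core. In either case $x$ has a clopen neighbourhood in $P\vee_xW(a)$ that belongs to $\mathcal C$. Its complement is the sum of a clopen subset of $P$ and a compact open subset of $W(a)$, so it also belongs to $\mathcal C$.

The second assertion follows from Lemma 5, since points of both kinds are limits of disjoint clopen copies of infinitely many $F_j$.

Taking one $P$ of each homeomorphism type, define
$$X=\alpha\Big(\mathbb N\times\bigoplus_{P\in\mathcal C}P\Big),\qquad Z_a=X\oplus W(a)\quad(a\in\mathcal A).$$
Then $X$ is compact and metrizable, and $X\oplus P\cong X$ for all $P\in\mathcal C$. Let $o$ be its point at infinity. A clopen subset of $X$ is homeomorphic to $X$ if it contains $o$, and belongs to $\mathcal C$ otherwise. The cards of $X$ are $X-o$ and the spaces $X\oplus(P-x)$ with $x\in P\in\mathcal C$. The cards of $Z_a$ are these same spaces with a summand $W(a)$ added.

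**Each $Z_a$ is a reconstruction.** We have $(X-o)\oplus W(a)\cong X-o$. By (7), each $X\oplus(P-x)\oplus W(a)$ is a card of $X$. For the converse, choose $a'\in\mathcal A$ and $m\ge1$ with $a+a'=mu$. By (7) again,
$$X\oplus(P-x)\cong X\oplus(P-x)\oplus mF\cong X\oplus\big((P\vee_xW(a'))-x\big)\oplus W(a).$$
The last space is a card of $Z_a$.

**There are no others.** Let $Z=\bigoplus_jT_j$ be a proper reconstruction. By (5), $\varepsilon(Z)$ is a simple germ occurring in $X$. So it lies in $\mathcal G$ or equals $[X,o]$.

The space $F_1$ has no component homeomorphic to $E_0$. By (4), the same is true of almost all $T_j$. But every neighbourhood of $o$ contains such components. Hence $\varepsilon(Z)\in\mathcal G$, and $Z\cong K\oplus W(a)$ for some clopen $K\subseteq X$ and some $a\in\mathcal A$.

Since $X-o$ is a card of $Z$, the space $Z$ has infinitely many components homeomorphic to $E_0$. The space $W(a)$ and the members of $\mathcal C$ each have only finitely many. Therefore $o\in K$, so $K\cong X$ and $Z\cong Z_a$.

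**The count.** If $Z_a\cong Z_{a'}$, then $\varepsilon(a)=\varepsilon(a')$. Conversely, if these germs agree, then $W(a)$ and $W(a')$ differ by compact open summands, which $X$ absorbs. So $X$ has exactly $|\mathcal G|$ proper reconstructions. Lemma 7 completes the proof of Theorem E. ∎
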